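\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OG}{OG}
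\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Euclidean distance degree of structured low-rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean distance degree, determinantal variety, intersection theory, polar degree}

\begin{abstract}
We count the critical points of low-rank approximation in the Frobenius norm under general linear or affine constraints. The formula covers rectangular and symmetric matrices of every size and rank. Its corank one case proves a conjecture of Ottaviani, Spaenlehauer and Sturmfels.
\end{abstract}

\maketitle

\section{Introduction}

Many approximation problems ask for the point of an algebraic variety that is nearest to given data. The answer is an algebraic function of the data, and the number of complex critical points of the distance measures how hard it is to compute exactly \cite{DHOST}.

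A basic instance is \emph{structured low-rank approximation} \cite{CFP,OSS}: find the nearest matrix which has rank at most $r$ and lies in a prescribed linear or affine space $L$. We treat two cases together. In the \emph{rectangular case}, $V$ is the space of complex $m\times n$ matrices with $2\le m\le n$. In the \emph{symmetric case}, $V$ is the space of complex symmetric $n\times n$ matrices and we put $m=n$. We write $N=\dim V$ and
\[
X_r=\{x\in V:\rank x\le r\},\qquad 1\le r\le m-1.
\]
A matrix of positive weights $\Lambda=(\lambda_{ij})$ defines the quadratic form $q_\Lambda(x)=\sum\lambda_{ij}x_{ij}^2$.

\begin{Definition}
The \emph{Euclidean distance degree} (ED degree) of a variety $Z\subset V$ is the number of critical points of $x\mapsto q_\Lambda(x-d)$ on the smooth locus of $Z$, for general $d\in V$. We denote it by $\ED_{\mathbf 1}(Z)$ if all weights are equal to one, and by $\ED_{\gen}(Z)$ if the weights are general. By convention, the cone $\{0\}$ has ED degree zero.
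\end{Definition}

Unit weights give the Frobenius norm. Without constraints the problem is then solved by the singular value decomposition, and $\ED_{\mathbf 1}(X_r)=\binom mr$. Ottaviani, Spaenlehauer and Sturmfels \cite{OSS} studied a general space $L$ of codimension $s$. They expressed $\ED_{\gen}(X_r\cap L)$ as a sum of polar degrees. This fails for the Frobenius norm, because the quadric $q_{\mathbf 1}=0$ is not transverse to the rank strata. For unit weights they computed small cases with Gr\"obner bases.

\begin{Example}\label{ex:intro}
For $4\times4$ matrices of rank two in a general affine space, the computations in \cite{OSS} give
\[
\begin{array}{c|ccccccc}
s&1&2&3&4&5&6&7\\ \hline
\ED_{\mathbf 1}&54&230&582&998&1250&1250&1074\\
\ED_{\gen}&1350&1350&1350&1350&1330&1250&1074
\end{array}
\]
\end{Example}

For square matrices of corank one, they conjectured that the gap between the two degrees is the generic ED degree of a linear section of a product of two quadrics \cite[(3.5)]{OSS}. For smooth projective varieties, such gaps were described by Aluffi and Harris \cite{AH} and by Maxim, Rodriguez and Wang \cite{MRW1}. The latter paper was motivated by the conjecture and settles linear sections of $X_1$. Its authors recently extended their formula to singular varieties \cite{MRW2}, and they name the conjecture as a potential application. Coordinate subspaces $L$ are studied in \cite{KST}.

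We determine the gap for every rank. It is governed by the varieties of \emph{isotropic matrices}
\[
Z_k=\{x\in V:\ \rank x\le k,\ xx^T=0,\ x^Tx=0\},\qquad 0\le k\le m/2.
\]

\begin{Theorem}\label{thm:gap}
Let $0\le s\le N-1$. Let $L\subset V$ be a general linear or a general affine subspace of codimension $s$, and let $W$ be the linear subspace parallel to it. In both the rectangular and the symmetric case,
\[
\ED_{\gen}(X_r\cap L)-\ED_{\mathbf 1}(X_r\cap L)=\sum_{k=1}^{\min(r,m-r)}\binom{m-2k}{r-k}\ED_{\gen}(Z_k\cap W).
\]
\end{Theorem}

For $r=m-1$ only $Z_1$ occurs. In the rectangular case it is the cone over a product of two quadrics, so we obtain the conjecture; see Corollary~\ref{cor:OSS}.

We also give a closed formula for the unit ED degree itself. For variables $a=(a_1,\dots,a_k)$, let $\{f\}_{a,m}$ be the coefficient of $(a_1\cdots a_k)^{m-1}$ in $\frac1{k!}f\prod_{i\ne j}(a_i-a_j)$. With a second set of variables $b=(b_1,\dots,b_k)$, we write $\{f\}_{a,m;\,b,n}$ for the result of both extractions. Fractions are expanded as power series in $a$ and $b$, and all indices run from $1$ to $k$. Put
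\[
\Delta(a)=\prod_{i\le j}(a_i+a_j)\prod_{i<j}(1+z-a_i-a_j).
\]
In the rectangular case define
\begin{gather*}
\Phi_k=\frac{\prod_i(z+a_i)^n(z+b_i)^m}{\prod_{i,j}(1-a_i-b_j)(z+a_i+b_j)},\\
R_k(z)=\{\Phi_k\}_{a,m;\,b,n},\qquad
P_k(z)=\left\{\frac{\Phi_k\,\Delta(a)\Delta(b)}{\prod_{i,j}\bigl(z^2-(a_i-b_j)^2\bigr)}\right\}_{a,m;\,b,n}.
\end{gather*}
In the symmetric case define
\begin{gather*}
\Phi_k=\frac{\prod_i(z+a_i)^n}{\prod_{i\le j}(1-a_i-a_j)\prod_{i<j}(z+a_i+a_j)},\\
R_k(z)=\{\Phi_k\}_{a,n},\qquad
P_k(z)=\left\{\frac{\Phi_k\,\Delta(a)}{\prod_{i,j}(z+a_i-a_j)}\right\}_{a,n}.
\end{gather*}
In both cases $P_0=1$.

\begin{Theorem}\label{thm:closed}
Let $L_s\subset V$ be a general subspace of codimension $s$. Put $\varepsilon=0$ if these subspaces are linear and $\varepsilon=1$ if they are affine. Then
\[
\sum_{s=0}^{N-1}\ED_{\mathbf 1}(X_r\cap L_s)\,z^s
=\frac1{1-z}\left(\sum_{k=0}^{\min(r,m-r)}\binom{m-2k}{r-k}P_k(z)-z^{\varepsilon}R_r(z)\right).
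\]
\end{Theorem}

The symmetric case concerns semidefinite least squares. If the Frobenius projection of a matrix onto a general spectrahedron has rank $r$, then it is one of the critical points counted by Theorem~\ref{thm:closed}. For a linear objective function, the corresponding count is the algebraic degree of semidefinite programming \cite{NRS,BR}.

We write the ED degree as an intersection number on a blow-up, and we exchange hyperplane classes for exceptional divisors. This classical device is applied to degrees of Gaussian models in \cite{MMW,DMV}. The main step is to find the components and multiplicities of one exceptional divisor. It is a limit of sheared conormal varieties, of the kind familiar from the theory of vanishing cycles \cite{Gin}. The component belonging to $Z_k$ appears when $k$ retained singular values collide with $k$ discarded ones. The binomial coefficient counts the choices among the other $m-2k$ singular values.

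Section~\ref{sec:conormal} recalls conormal varieties and introduces a variety $Y(X)$ on which the ED degrees of all general sections of a cone $X$ are intersection numbers. Section~\ref{sec:isotropic} contains the linear algebra of isotropic matrices. In Section~\ref{sec:geometry} we intersect $Y(X_r)$ with the two exceptional divisors. In Section~\ref{sec:proof} we derive a recurrence, compute the polar degrees that enter it, and deduce both theorems.

\section{Conormal varieties}\label{sec:conormal}

In this section $\langle\ ,\ \rangle$ is any nondegenerate symmetric bilinear form on $V$. We put $q(x)=\langle x,x\rangle$ and write $\ED$ for the ED degree with respect to $q$.

The \emph{conormal variety} of a cone $Z\subset V$ is
\[
\Con(Z)=\overline{\{(x,y):x\in Z_{\reg},\ y\perp T_xZ\}}\subset V\times V.
\]
It has pure dimension $N$ and is stable under scaling $x$ and $y$ separately. The function $\langle x,y\rangle$ vanishes on it.

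Let $K\subset V\times V$ be an irreducible variety of dimension $N$ which is stable under both scalings. Its multidegree, that is, its class in the Chow ring equivariant for the two scalings, has the form
\[
[K]=\sum_{j=0}^N\delta_j(K)\,\alpha^{N-j}\beta^j.
\]
Here $\alpha$ and $\beta$ are the classes of linear hyperplanes in the two factors. Suppose that $K$ is neither $0\times V$ nor $V\times0$. Then $K$ defines a variety $\PP(K)\subset\PP(V)\times\PP(V)$, we have $\delta_0(K)=\delta_N(K)=0$, and
\begin{equation}\label{eq:delta}
\delta_j(K)=[\PP(K)]\,h_1^{j-1}h_2^{N-1-j}\qquad(1\le j\le N-1),
\end{equation}
where $h_1,h_2$ are the hyperplane classes. We extend this notation additively to cycles, with $[\PP(0\times V)]=0$.

The numbers $\delta_j(Z):=\delta_j(\Con Z)$ are the \emph{polar degrees} of $Z$. Our index is larger by one than that of \cite{DHOST,OSS}. The polar degrees are nonnegative, they vanish for $j>\dim Z$, and $\delta_{\dim Z}(Z)=\deg Z$.

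\begin{Definition}
Let $\mathbb B$ be the blow-up of $\PP(V\oplus V)=\{[x:u]\}$ along the disjoint linear spaces $\{x=0\}$ and $\{u=0\}$. We denote the exceptional divisors by $D_1$ and $D_2$, in this order.
\end{Definition}

The map $[x:u]\mapsto([x],[u])$ extends to a $\PP^1$-bundle $\pi:\mathbb B\to\PP(V)\times\PP(V)$, of which $D_1$ and $D_2$ are disjoint sections. If $h$ is the hyperplane class of $\PP(V\oplus V)$, then on $\mathbb B$
\begin{equation}\label{eq:relations}
h=h_1+D_1=h_2+D_2.
\end{equation}

Let $X\subsetneq V$ be an irreducible cone on which $q$ does not vanish identically. Its \emph{ED correspondence} \cite{DHOST} is the irreducible $N$-dimensional cone
\[
E(X)=\{(x,u):(x,u-x)\in\Con(X)\}.
\]
Let $Y(X)\subset\mathbb B$ be the strict transform of its projectivization. It has dimension $N-1$.

We will use Kleiman's theorem \cite{Kle} in the following form. Let $S$ and $Y$ be subvarieties of a complex homogeneous space of a connected group. If $\dim S+\dim Y$ is less than the dimension of the space, then a general translate of $S$ misses $Y$. If the dimensions are complementary, then a general translate meets $Y$ transversally, inside any prescribed dense open subset of $Y$.

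\begin{Proposition}\label{prop:degree}
Let $L\subset V$ be a general subspace of codimension $s\le N-1$. Then
\[
\ED(X\cap L)=\begin{cases}
[Y(X)]\,h_1^sh_2^{N-1-s}&\text{if $L$ is linear},\\[2pt]
[Y(X)]\,h\,h_1^{s-1}h_2^{N-1-s}&\text{if $L$ is affine and $s\ge1$}.
\end{cases}
\]
\end{Proposition}

\begin{proof}
Write $L=c+W$, with $c=0$ in the linear case and $c\notin W$ in the affine case. Let $d\notin W^\perp$ be a general data point, and put $X'=X_{\reg}\setminus\{0\}$.

The space $L$ meets $X'$ transversally, in a dense subset of $(X\cap L)\setminus\{0\}$. All critical points lie in this subset. Indeed, the data having a critical point on a nowhere dense subvariety of $X\cap L$ form a set of dimension less than $N$. A point $x\in X'\cap L$ is critical if and only if $d-x\in(T_xX)^\perp\oplus W^\perp$. So we must count the pairs
\begin{equation}\label{eq:pairs}
(x,u)\in E(X),\qquad x\in X'\cap(c+W),\qquad u\in d+W^\perp.
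\end{equation}
The conditions on $x$ and $u$ both involve $W$, so they cannot be moved independently. We therefore check transversality orbit by orbit.

Put $W_1=W+\CC c$ and $W_2=W^\perp+\CC d$. Let $\ell_2$ be the linear form on $W_2$ with kernel $W^\perp$ and $\ell_2(d)=1$. In the linear case let $S=\pi^{-1}(\PP(W)\times\PP(W_2))$. In the affine case let $\ell_1$ be the linear form on $W_1$ with kernel $W$ and $\ell_1(c)=1$, and let
\[
S=\{\ell_1(x)=\ell_2(u)\}\subset\pi^{-1}(\PP(W_1)\times\PP(W_2)).
\]
This divisor is reduced and irreducible, because it is a section of $\pi$ away from the codimension two locus $\ell_1=\ell_2=0$. In both cases $\dim S=N$. The class of $S$ is $h_1^sh_2^{N-1-s}$ or $h\,h_1^{s-1}h_2^{N-1-s}$, respectively.

Let $g\in\GL(V)$ act by $(x,u)\mapsto(gx,(g^*)^{-1}u)$, where $g^*$ is the adjoint. This action is transitive on the pairs $(c+W,\,d+W^\perp)$ of either type. It has two orbits on $\PP(V)\times\PP(V)$, namely the divisor $\langle x,u\rangle=0$ and its complement. Let $I\subset\mathbb B$ be the preimage of this divisor. The scalars act transitively on each fiber of $\pi$ with its two points in $D_1\cup D_2$ removed. Hence $\mathbb B$ consists of the open orbit $\mathbb B\setminus(D_1\cup D_2\cup I)$, three orbits of dimension $2N-2$, and the two orbits $D_i\cap I$ of dimension $2N-3$.

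On $E(X)$ we have $\langle x,u\rangle=q(x)$. Thus $Y(X)$ meets the open orbit, and it meets every other orbit in dimension at most $N-2$. Each $S\cap D_i$ is identified by $\pi$ with $\PP(W)\times\PP(W_2)$ or, in the affine case for $i=1$, with $\PP(W_1)\times\PP(W^\perp)$. These varieties are irreducible of dimension $N-1$, and $\langle x,u\rangle$ does not vanish identically on them. So $S$ meets the orbits of dimension $2N-2$ in dimension at most $N-1$, and those of dimension $2N-3$ in dimension at most $N-2$.

By Kleiman's theorem, a general translate of $S$ meets $Y(X)$ only in the open orbit, transversally, and at points with $x\in X'$. At such a point $\ell_2(u)\ne0$, since otherwise $x\in W$, $u\in W^\perp$ and $\langle x,u\rangle=0$. Scaling to $\ell_2(u)=1$ identifies the intersection points with the pairs \eqref{eq:pairs}.
\end{proof}

\section{Isotropic matrices}\label{sec:isotropic}

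In this section $\langle x,y\rangle=\tr(xy^T)$. This form is preserved by $G=O(m)\times O(n)$ in the rectangular case and by $G=O(n)$ in the symmetric case, where the orthogonal groups are complex. The smooth points of $X_r$ are the matrices $x$ of rank $r$, and
\begin{equation}\label{eq:normal}
(T_xX_r)^\perp=\{y\in V:xy^T=0,\ x^Ty=0\}.
\end{equation}

\begin{Lemma}\label{lem:moment}
A matrix $u\in V$ is orthogonal to $T_x(Gx)$ if and only if $xu^T$ and $u^Tx$ are symmetric.
\end{Lemma}

\begin{proof}
In the rectangular case the tangent vectors are $\xi x+x\eta$ with $\xi,\eta$ skew-symmetric, and $\langle\xi x+x\eta,u\rangle=\tr(\xi xu^T)+\tr(\eta u^Tx)$. In the symmetric case they are $\xi x-x\xi$, and the pairing is $\tr(\xi(xu-ux))$.
\end{proof}

A matrix satisfies $x^Tx=0$ and $xx^T=0$ exactly when its column space and its row space are totally isotropic. By Witt's theorem, the matrices of rank $k$ in $Z_k$ form a single $G$-orbit $Z_k^\circ$. It is dense in $Z_k$, and it may be disconnected. By Lemma~\ref{lem:moment}, its conormal bundle is
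\[
\cN_k=\{(x,u):x\in Z_k^\circ,\ xu^T\text{ and }u^Tx\text{ are symmetric}\}.
\]
Thus $\cN_k$ is smooth of pure dimension $N$, its closure is $\Con(Z_k)$, and $G$ permutes its components transitively.

We call $u\in V$ \emph{regular} if $uu^T$ has $m$ distinct nonzero eigenvalues. The next lemma is the complex form of the Eckart--Young theorem; compare \cite[Example 2.3]{DHOST}.

\begin{Lemma}\label{lem:EY}
Let $u$ be regular. The matrices $x$ of rank $r$ with $(x,u)\in E(X_r)$ are the $\binom mr$ matrices $\Pi u$, where $\Pi$ is a sum of $r$ of the spectral projectors of $uu^T$.
\end{Lemma}

\begin{proof}
Let $y=u-x$ satisfy \eqref{eq:normal}. Then $uu^T=xx^T+yy^T$, and the product of the two summands is zero in either order. Hence $\Pi=(uu^T)^{-1}xx^T$ is an idempotent commuting with $uu^T$. We have $\Pi y=0$ and $(1-\Pi)x=(uu^T)^{-1}yy^Tx=0$. So $x=\Pi u$, and $\rank\Pi=r$ because $\rank u=m$.

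Conversely, a sum $\Pi$ of spectral projectors is a polynomial in $uu^T$. Therefore $x=\Pi u$ lies in $V$, and $y=(1-\Pi)u$ satisfies \eqref{eq:normal}.
\end{proof}

We need these matrices explicitly in size two. Write a $2\times2$ matrix as
\[
w=w^++w^-,\qquad
w^+=\begin{pmatrix}\theta_1&\theta_2\\-\theta_2&\theta_1\end{pmatrix},\qquad
w^-=\begin{pmatrix}\theta_3&\theta_4\\\theta_4&-\theta_3\end{pmatrix},
\]
with $\theta_2=0$ in the symmetric case. Put $q_+(w)=\theta_1^2+\theta_2^2$ and $q_-(w)=\theta_3^2+\theta_4^2$.

\begin{Lemma}\label{lem:two}
The matrix $w$ is regular if and only if $q_+(w)$ and $q_-(w)$ are nonzero and distinct. In that case the two matrices $\Pi w$ of rank one are
\[
w_\rho=\frac{1+\rho}{2\rho}\,(\rho w^++w^-),\qquad\text{where }\rho^2=\frac{q_-(w)}{q_+(w)}.
\]
\end{Lemma}

\begin{proof}
We have $\det w=q_+-q_-$ and $\tr(ww^T)=2(q_++q_-)$. So the characteristic polynomial of $ww^T$ has discriminant $16q_+q_-$, which gives the first claim.

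The matrix $v=\rho w^++w^-$ has determinant $\rho^2q_+-q_-=0$, and $\adj(v)^T=\rho w^+-w^-$. Thus $w_\rho$ and $w_{-\rho}$ are nonzero multiples of $v$ and $\adj(v)^T$. They are distinct, their sum is $w$, and $w_\rho w_{-\rho}^T=w_{-\rho}^Tw_\rho=0$. Now apply Lemma~\ref{lem:EY}.
\end{proof}

Fix $0\le k\le m/2$. Let $\Sigma_k\subset V$ be the space of block diagonal matrices with $k$ blocks of size two, followed by $m-2k$ blocks of size one and by $n-m$ zero columns. Choose distinct positive numbers $\sigma_1,\dots,\sigma_{m-k}$ and put
\begin{equation}\label{eq:point}
\begin{gathered}
\nu=\begin{pmatrix}1&\sqrt{-1}\\\sqrt{-1}&-1\end{pmatrix},\qquad
x_0=\diag(\nu,\dots,\nu,0,\dots,0)\in\Sigma_k,\\
u_0=\diag(\sigma_1I_2+\nu,\dots,\sigma_kI_2+\nu,\sigma_{k+1},\dots,\sigma_{m-k})\in\Sigma_k.
\end{gathered}
\end{equation}
Since $\nu$ is symmetric and $\nu^2=0$, we have $(x_0,u_0)\in\cN_k$. General data can be reduced to diagonal form by $G$, as in \cite{DLOT}. Near $u_0$ we use the following substitute.

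\begin{Lemma}\label{lem:slice}
There is a germ of a complex submanifold $G'\subset G$ at the identity such that the action map $G'\times\Sigma_k\to V$ is a local isomorphism at $(1,u_0)$.
\end{Lemma}

\begin{proof}
By the inverse function theorem, it is enough to show that $T_{u_0}(Gu_0)+\Sigma_k=V$. Let $y$ be orthogonal to this sum. By Lemma~\ref{lem:moment},
\[
(u_0u_0^T)\,y=u_0y^Tu_0=y\,(u_0^Tu_0).
\]
The matrices $u_0u_0^T$ and $u_0^Tu_0$ are block diagonal. Their $i$-th blocks have the single eigenvalue $\sigma_i^2$, and $u_0^Tu_0$ has a further zero block of size $n-m$. As $y$ respects generalized eigenspaces, it lies in $\Sigma_k$. The form is nondegenerate on $\Sigma_k$, so $y=0$.
\end{proof}

\section{Geometry of $Y(X_r)$}\label{sec:geometry}

We now compute the cycles cut out by the two exceptional divisors. We begin with an arbitrary form and a cone $X$ as in Section~\ref{sec:conormal}. Put
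\[
\cE(X)=\overline{\{(x,u,t):t\ne0,\ (x,tu)\in E(X)\}}\subset V\times V\times\CC,
\]
and let $C(X)$ be the cycle of the divisor $t=0$ on $\cE(X)$. This is the deformation to the normal cone \cite[Section 5.1]{Ful}. So $C(X)$ is the cycle of the normal cone of the subscheme $\{u=0\}$ in $E(X)$. It has pure dimension $N$, is stable under both scalings, and is supported in $X\times V$.

The exceptional divisor of a blow-up is the projectivized normal cone. Hence $D_2\cap Y(X)$ is the quotient, by the two scalings, of the part of this normal cone where $x\ne0$ and $u\ne0$. The quotient map is a torus bundle and so preserves multiplicities. Therefore
\begin{equation}\label{eq:D2}
\pi_*(D_2\cdot[Y(X)])=[\PP(C(X))].
\end{equation}

\subsection{Intersection with $D_1$}

\begin{Lemma}\label{lem:D1}
We have $\pi_*(D_1\cdot[Y(X)])=[\PP(\Con X)]$.
\end{Lemma}

\begin{proof}
We argue as for \eqref{eq:D2}, with the family $(tx,u)\in E(X)$. For $t\ne0$ this condition is equivalent to $(x,u-tx)\in\Con(X)$. The latter condition defines a trivial family over the whole $t$-line. Its fiber at $t=0$ is the reduced variety $\Con(X)$.
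\end{proof}

\subsection{Intersection with $D_2$}

This intersection depends on the form. For general weights it is empty.

\begin{Lemma}\label{lem:generic}
Let $X\subsetneq V$ be a nonzero irreducible cone and let $q=q_\Lambda$ with $\Lambda$ general. Then $q$ does not vanish identically on $X$, and $Y(X)\cap D_2=\emptyset$.
\end{Lemma}

\begin{proof}
Choose a Whitney stratification of the projectivization of $X$. The quadrics $q_\Lambda$ span a linear system without base points. By Bertini's theorem a general one is transverse to all strata, and in particular does not contain $X$.

A point of $Y(X)\cap D_2$ gives $x\ne0$ with $(x,-x)\in\Con(X)$. Then $q(x)=0$. By Whitney's condition (a), the hyperplane $x^\perp$ is tangent to the stratum through $[x]$. It is also the tangent hyperplane of the quadric at $[x]$, which contradicts transversality.
\end{proof}

For the rest of the section we use the Frobenius form and write $\cE=\cE(X_r)$.

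\begin{Lemma}\label{lem:support}
There are integers $\mu_k\ge0$ such that $C(X_r)=\sum_{0\le k\le m/2}\mu_k[\Con Z_k]$.
\end{Lemma}

\begin{proof}
By \eqref{eq:normal}, the equations
\[
xx^T=t\,xu^T,\qquad x^Tx=t\,u^Tx
\]
hold on $\cE$. So $xu^T$ and $u^Tx$ are symmetric where $t\ne0$, and hence on all of $\cE$. At $t=0$ we also get $xx^T=0$ and $x^Tx=0$. Thus $C(X_r)$ is supported on $\bigcup_k\cN_k$. Since all $\cN_k$ have dimension $N$, each component of $C(X_r)$ is a component of some $\Con(Z_k)$. The components of $\Con(Z_k)$ occur with equal multiplicities because $\cE$ is $G$-invariant.
\end{proof}

\begin{Theorem}\label{thm:cone}
We have
\[
C(X_r)=\sum_{k=0}^{\min(r,m-r)}\binom{m-2k}{r-k}[\Con Z_k].
\]
\end{Theorem}

\begin{proof}
Fix $0\le k\le m/2$. We describe the analytic germ of $\cE$ at the point $p=(x_0,u_0,0)$ given by \eqref{eq:point}. Since $E(X_r)$ is irreducible, Lemma~\ref{lem:EY} shows that $\cE$ is the closure of
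\[
\cE^\circ=\{(t\Pi u,u,t):t\ne0,\ u\text{ regular},\ \Pi\text{ a sum of $r$ spectral projectors of }uu^T\}.
\]
This set is constructible, so we may take the closure in the classical topology. It is also $G$-invariant. By Lemma~\ref{lem:slice}, the germ of $\cE$ at $p$ is the product of $G'$ with the germ of the closure of $\cE^\circ\cap\{u\in\Sigma_k\}$, and this identification preserves $t$.

Take $(x,u,t)\in\cE^\circ$ close to $p$, with
\[
u=\diag(w_1,\dots,w_k,v_1,\dots,v_{m-2k})\in\Sigma_k.
\]
Then $x\in\Sigma_k$. By Lemma~\ref{lem:two}, its $i$-th block of size two is $0$, $tw_i$ or $t(w_i)_{\rho_i}$, where $\rho_i^2=q_-(w_i)/q_+(w_i)$. This block is close to $\nu$ while $t$ is small, so only the last case can occur. The block is therefore
\begin{equation}\label{eq:block}
\tau_i(\rho_iw_i^++w_i^-),\qquad\text{with }\tau_i=\frac{t(1+\rho_i)}{2\rho_i}.
\end{equation}
Both $w_i^-$ and $\tau_iw_i^-$ are close to $\nu$. Hence $\tau_i$ is close to $1$, and $\rho_i=t/(2\tau_i-t)$.

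The blocks of size two account for $k$ of the $r$ spectral projectors. So there is a subset $J\subset\{1,\dots,m-2k\}$ with $|J|=r-k$ such that the $j$-th block of size one of $x$ is $tv_j$ for $j\in J$, and zero otherwise. If $k>\min(r,m-r)$ there is no such subset. In that case $p\notin\cE$ and $\mu_k=0$.

Now regard $\tau_1,\dots,\tau_k$ as variables, and define $\rho_i=t/(2\tau_i-t)$. Let $M$ be the germ at $(u_0,(1,\dots,1),0)$ of
\[
\{(u,\tau,t)\in\Sigma_k\times\CC^k\times\CC:\ q_-(w_i)=\rho_i^2\,q_+(w_i)\text{ for }1\le i\le k\}.
\]
At the base point the differentials of these equations are the $dq_-(w_i)$. They are nonzero, involve different blocks, and do not involve $dt$. Hence $M$ is smooth of dimension $\dim\Sigma_k+1$, and $t$ is a submersion on $M$.

For each $J$ define $\varphi_J(u,\tau,t)=(x,u,t)$, where $x$ has the blocks $\tau_i(\rho_iw_i^++w_i^-)$ and the blocks of size one prescribed by $J$. This map is an embedding of $M$, because $\tau_i$ is recovered from $\tau_iw_i^-$ and $w_i^-\ne0$.

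At a point of $M$ with $t\ne0$, each $\rho_i$ is small and nonzero, so each $w_i$ is regular. Eigenvalues of $uu^T$ from different blocks are close to different numbers $\sigma_i^2$, so $u$ is regular. By \eqref{eq:block}, $\varphi_J$ sends this point into $\cE^\circ$. We saw above that every point of $\cE^\circ\cap\{u\in\Sigma_k\}$ near $p$ arises in this way. As the locus $t\ne0$ is dense in $M$, the germ of $\cE$ at $p$ is
\[
\bigcup_{|J|=r-k}G'\cdot\varphi_J(M).
\]

These are $\binom{m-2k}{r-k}$ smooth branches of dimension $N+1$. They are distinct because $tv_j\ne0$ for $t\ne0$. On each branch the divisor $t=0$ is smooth and reduced. Along it the nonzero blocks of $x$ are, up to $G'$, the matrices $\tau_iw_i^-$ with $q_-(w_i)=0$, so $\rank x=k$. By the proof of Lemma~\ref{lem:support}, this divisor lies in $\cN_k$. Both are smooth of dimension $N$, so they agree near $(x_0,u_0)$. The multiplicity of a component in the divisor of $t$ is the sum of its multiplicities on the analytic branches. Therefore $\mu_k=\binom{m-2k}{r-k}$.
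\end{proof}

\section{Proofs of Theorems~\ref{thm:gap} and~\ref{thm:closed}}\label{sec:proof}

For a form and a cone $X$ as in Section~\ref{sec:conormal}, put
\[
F(s)=[Y(X)]\,h_1^sh_2^{N-1-s},\qquad0\le s\le N-1.
\]

\begin{Lemma}\label{lem:recurrence}
For $1\le s\le N-1$ we have
\begin{equation}\label{eq:rec}
F(s)-F(s-1)=\delta_s(C(X))-\delta_s(X).
\end{equation}
If $L$ is a general subspace of codimension $s\le N-1$, with $\varepsilon=0$ in the linear case and $\varepsilon=1$ in the affine case, then
\begin{equation}\label{eq:sum}
\ED(X\cap L)=F(s)+\varepsilon\,\delta_s(X),\qquad F(s)=\sum_{j>s}\bigl(\delta_j(X)-\delta_j(C(X))\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:relations} we have $h_1-h_2=D_2-D_1$. Multiply this by $[Y(X)]h_1^{s-1}h_2^{N-1-s}$. Then \eqref{eq:delta}, \eqref{eq:D2} and Lemma~\ref{lem:D1} give \eqref{eq:rec}. Since $X\ne V$, we have $F(N-1)=0$, and the formula for $F(s)$ follows.

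The formula for $\ED(X\cap L)$ is Proposition~\ref{prop:degree}. In the affine case with $s\ge1$, we substitute $h=h_1+D_1$ and apply Lemma~\ref{lem:D1}. For $s=0$ the two cases coincide, and $\delta_0(X)=0$.
\end{proof}

It remains to find the polar degrees. For a vector bundle $\mathcal F$ with Chern roots $f_i$, put $e_\gamma(\mathcal F)=\prod_i(\gamma+f_i)$. This is the equivariant Euler class when the fibers are scaled with weight $\gamma$, and it is multiplicative in exact sequences.

Let $A\subset\CC^m$ and $B\subset\CC^n$ be the tautological bundles on $\Gr(k,m)\times\Gr(k,n)$. In the symmetric case we use a single Grassmannian and put $B=A$. Let $a_i$ and $b_i$ be the Chern roots of $A^*$ and $B^*$. For a symmetric power series $f$ we have the standard formulas
\begin{equation}\label{eq:integral}
\int_{\Gr(k,m)}f=\{f\}_{a,m},\qquad
\int_{\OG(k,m)}f=\Bigl\{f\prod_{i\le j}(a_i+a_j)\Bigr\}_{a,m}.
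\end{equation}
In the first one, both sides extract the coefficient of the Schur polynomial of the $k\times(m-k)$ rectangle. In the second, $\OG(k,m)$ is the variety of all totally isotropic $k$-planes, which is the zero scheme of a transverse section of $S^2A^*$.

The polar degrees of $X_r$ are known; see \cite{OSS,NRS}. We derive the form that we need from the usual desingularization, as in \cite{BR}.

\begin{Lemma}\label{lem:R}
We have $\sum_j\delta_j(X_r)z^j=R_r(z)$.
\end{Lemma}

\begin{proof}
Take $k=r$. In the rectangular case, \eqref{eq:normal} shows that the total space of $(A\otimes B)\oplus(A^\perp\otimes B^\perp)$ maps properly and birationally onto $\Con(X_r)$. Hence
\[
[\Con X_r]=\int e_\alpha\bigl(V/(A\otimes B)\bigr)\,e_\beta\bigl(V/(A^\perp\otimes B^\perp)\bigr).
\]
In $K$-theory, $V/(A^\perp\otimes B^\perp)=nA^*+mB^*-A^*\otimes B^*$. For $\alpha=1$ and $\beta=z$, the integrand is therefore $\Phi_r$. In the symmetric case we use $S^2A\oplus S^2A^\perp$ and $V/S^2A^\perp=nA^*-\bigwedge^2A^*$. We conclude by \eqref{eq:integral}.
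\end{proof}

\begin{Lemma}\label{lem:P}
For $0\le k\le m/2$ we have $\sum_j\delta_j(Z_k)z^j=P_k(z)$.
\end{Lemma}

\begin{proof}
For $k=0$ this holds because $\Con(Z_0)=0\times V$. Let $k\ge1$. We work over $\OG(k,m)\times\OG(k,n)$ in the rectangular case and over $\OG(k,n)$ in the symmetric case. Consider the bundles
\[
\begin{array}{l|l|l}
&\text{rectangular}&\text{symmetric}\\ \hline
\cP&A\otimes B&S^2A\\
\cU&A\otimes\CC^n+A^\perp\otimes B^\perp+\CC^m\otimes B&A\cdot\CC^n+S^2A^\perp\\
\cR&\bigwedge^2A\oplus\bigwedge^2B&\bigwedge^2A
\end{array}
\]
In both cases $\cU=\{u\in V:uB\subset A,\ u^TA\subset B\}$. Restriction of $u$ and $u^T$ maps $\cU$ onto $\Hom(B,A)\oplus\Hom(A,B)$ in the rectangular case, and onto $\Hom(A,A)$ in the symmetric case. Both facts are seen in bases adapted to $A\subset A^\perp$ and $B\subset B^\perp$.

On the total space of $\cP\oplus\cU$, the formula
\[
\psi(x,u)=(ux^T-xu^T,\ u^Tx-x^Tu)
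\]
defines a section of $\cR$ of weight $\alpha+\beta$. In the symmetric case we keep only its first entry. If $(x,u)\in\cN_k$ and $A,B$ are the column and row spaces of $x$, then $ux^T=xu^T$ and $u^Tx=x^Tu$ force $u\in\cU$. So the part of $\{\psi=0\}$ where $\rank x=k$ maps isomorphically onto $\cN_k$.

Fix $x\in\cP$ of rank $k-j$. The image of $u\mapsto ux^T-xu^T$ is $A\wedge\im x$, so its cokernel is $\bigwedge^2(A/\im x)$. The same holds for the second entry of $\psi$. By the surjectivity above, the linear map $\psi(x,\cdot)$ has corank $2\binom j2$ in the rectangular case and $\binom j2$ in the symmetric case. The matrices of rank $k-j$ have codimension $j^2$ and $\binom{j+1}2$ in $\cP$, respectively.

For $j=0$ this shows that $\psi$ is transverse to the zero section, so its zero scheme has expected dimension $\dim\cN_k=N$. For $j>0$ it shows, in both cases, that the zeros with $\rank x=k-j$ form a set of dimension $N-j$. Every component of the zero scheme has dimension at least $N$. Thus the zero scheme has pure dimension $N$ and contains $\cN_k$ as a dense open subscheme. Its class is the Euler class of $\cR$, and it maps properly and birationally onto $\Con(Z_k)$. We obtain
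\[
[\Con Z_k]=\int e_\alpha(V/\cP)\,e_\beta(V/\cU)\,e_{\alpha+\beta}(\cR).
\]

In the rectangular case $V/\cU$ has a filtration with quotients $A^*\otimes(B^\perp/B)$, $(A^\perp/A)\otimes B^*$ and $A^*\otimes B^*$. In the symmetric case the quotients are $A^*\otimes(A^\perp/A)$ and $S^2A^*$. Since $A^\perp/A=m-A-A^*$ in $K$-theory, and likewise for $B$, the class of $V/\cU$ is
\[
(nA^*+mB^*-A^*\otimes B^*)-A^*\otimes B-A\otimes B^*
\qquad\text{or}\qquad
\bigl(nA^*-{\textstyle\bigwedge^2}A^*\bigr)-A^*\otimes A.
\]
Set $\alpha=1$ and $\beta=z$. The terms in parentheses, together with $V/\cP$, contribute $\Phi_k$. The remaining terms give the denominator in the definition of $P_k$. Finally, $e_{1+z}(\cR)$ and the factors from \eqref{eq:integral} give $\Delta(a)\Delta(b)$ or $\Delta(a)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A change of the form moves the conormal variety by a linear automorphism of the second factor, so it does not change the polar degrees. For general weights, Lemma~\ref{lem:generic} and \eqref{eq:D2} give $\delta_j(C(X))=0$ for all $j\ge1$. Applying \eqref{eq:sum} to each component of $Z_k$, we get
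\begin{equation}\label{eq:Zk}
\ED_{\gen}(Z_k\cap W)=\sum_{j>s}\delta_j(Z_k)\qquad(k\ge1).
\end{equation}
Now apply \eqref{eq:sum} to $X_r$, with general weights and with unit weights, and subtract. This gives
\[
\ED_{\gen}(X_r\cap L)-\ED_{\mathbf 1}(X_r\cap L)=\sum_{j>s}\delta_j(C(X_r)),
\]
where $C(X_r)$ is the cycle of Theorem~\ref{thm:cone}. Its term with $k=0$ contributes only to $\delta_0$. The other terms are evaluated by \eqref{eq:Zk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $X=X_r$ with unit weights. By Lemma~\ref{lem:EY} and Theorem~\ref{thm:cone}, we have $F(0)=\binom mr=\delta_0(C(X_r))$. Also $\delta_0(X_r)=0$ and $F(N-1)=0$. So \eqref{eq:rec} gives
\[
(1-z)\sum_{s=0}^{N-1}F(s)z^s=\sum_j\delta_j(C(X_r))z^j-\sum_j\delta_j(X_r)z^j.
\]
By Theorem~\ref{thm:cone} and Lemmas~\ref{lem:R} and~\ref{lem:P}, the right-hand side is $\sum_k\binom{m-2k}{r-k}P_k(z)-R_r(z)$. This is the linear case. By \eqref{eq:sum}, the generating function in the affine case is larger by $R_r(z)$.
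\end{proof}

The case $m=n$ of the next statement is the conjecture \cite[(3.5)]{OSS}.

\begin{Corollary}\label{cor:OSS}
In the rectangular case, let $L$ be a general linear or affine subspace of codimension $s\le N-1$. Then
\[
\ED_{\gen}(X_{m-1}\cap L)-\ED_{\mathbf 1}(X_{m-1}\cap L)=\sum_{i=s}^{m+n-4}\ \sum_{j=i}^{m+n-4}(-1)^{m+n-j}\binom{j+1}{i+1}\omega_j,
\]
where $\omega_j$ is the coefficient of $a^{m-2}b^{n-2}$ in
\[
\frac{4(1+a)^m(1+b)^n(a+b)^j}{(1+2a)(1+2b)}.
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:gap} and \eqref{eq:Zk}, the left-hand side is $\sum_{i\ge s}\delta_{i+1}(Z_1)$. The projectivization of $Z_1$ is the Segre product of smooth quadrics in $\PP^{m-1}$ and $\PP^{n-1}$. It has dimension $e=m+n-4$, and $\omega_j$ is the degree of its Chern class $c_{e-j}$. For a smooth projective variety of dimension $e$, the polar degrees are $\delta_{i+1}=\sum_{j=i}^e(-1)^{e-j}\binom{j+1}{i+1}\deg c_{e-j}$ by \cite{Hol}.
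\end{proof}

\begin{Corollary}
The gap in Theorem~\ref{thm:gap} is the same for the ranks $r$ and $m-r$. Put $\kappa=\min(r,m-r)$. The gap vanishes if and only if $s\ge\kappa(m+n-2\kappa-1)$ in the rectangular case, and if and only if $s\ge\kappa(n-\kappa)$ in the symmetric case.
\end{Corollary}

\begin{proof}
The first claim is the symmetry of the binomial coefficients. By \eqref{eq:Zk}, the number $\ED_{\gen}(Z_k\cap W)$ is positive exactly when $s<\dim Z_k$. The varieties $Z_k$ are nested, so the gap vanishes exactly when $s\ge\dim Z_\kappa$. The total space of $\cP$ is birational to $Z_k$, and $\dim\OG(k,m)=k(m-k)-\binom{k+1}2$. This gives the stated values of $\dim Z_\kappa$.
\end{proof}

\begin{Example}
Consider the rectangular case with $m=n=4$ and $r=2$. The variety $\OG(2,4)$ consists of two projective lines, on which $A=\mathcal O(-1)^{\oplus 2}$. We find
\[
P_1=24z+64z^2+96z^3+72z^4+24z^5,\qquad P_2=48z^2+160z^3+272z^4+224z^5+80z^6.
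\]
The polar degrees $\delta_4,\dots,\delta_{12}$ of $X_2$ are $20,80,176,256,286,256,176,80,20$; see \cite{OSS}. The coefficients of $(6+2P_1+P_2-zR_2)/(1-z)$ are
\[
6,\ 54,\ 230,\ 582,\ 998,\ 1250,\ 1250,\ 1074,\ 818,\ 532,\ 276,\ 100,\ 20.
\]
The first is $\binom42$. The others agree with the Gr\"obner basis computations in \cite[Table 2.3]{OSS}, quoted in part in Example~\ref{ex:intro}.
\end{Example}

\begin{Example}
In the symmetric case, $P_1=\sum_{j\ge1}2^j\binom n{j+1}z^j$. For $n=5$ we have $\OG(2,5)=\PP^3$, and $c(A^*)=1+2H+2H^2$, where $H$ is the hyperplane class. This gives
\[
P_2=60z^2+180z^3+244z^4+160z^5+40z^6.
\]
The polar degrees $\delta_3,\dots,\delta_9$ of $X_2$ are the degrees of semidefinite programming $20$, $90$, $207$, $290$, $260$, $140$, $35$ from \cite{NRS}. Their sum is $1042=10+3P_1(1)+P_2(1)$, as Theorem~\ref{thm:closed} requires. The rank two approximation of a symmetric $5\times5$ matrix under $s=0,1,\dots,9$ general affine constraints therefore has
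\[
10,\ 70,\ 250,\ 550,\ 822,\ 892,\ 725,\ 435,\ 175,\ 35
\]
critical points, respectively.
\end{Example}

\end{document}
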